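\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,setspace}
\usepackage[round]{natbib}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{chord}{Chord Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Ideal-Point Rationalization without Duality:\\ A Short Proof and Explicit Afriat Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper gives a short, self-contained proof of Seror's Afriat theorem for concave utility with an ideal point, in its basic, peak-oriented and behavioral forms. The original argument imports two results: the Moreau--Rockafellar sum rule and the matrix form of Afriat's theorem. The first is replaced by a comparison of two slopes along a chord. The second is replaced by a formula, in which each utility level is minus a power of one constant and each multiplier is proportional to that power. No separation theorem, linear programming duality or recursive construction is used. The assumptions that budgets are nondegenerate and that prices are strictly positive turn out to be unnecessary.
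\end{abstract}

\onehalfspacing

\section{Introduction}

An agent with an ideal point does not always want more. A survey respondent, for instance, has a favorite answer on each scale, and a constraint may push her above it as easily as below it. \citet{seror} asks when finitely many choices from budget hyperplanes are consistent with such an agent having a concave utility. His answer comes in three forms. The basic form (his Theorem~1) is a system of Afriat inequalities that includes the unknown peak. The peak-oriented form (his Theorem~2) adds sign restrictions that make the system testable. The behavioral form restates the test as a cone condition together with the generalized axiom of revealed preference (GARP).

The work in these results lies in producing multipliers, and this has to be done twice. To obtain them from a utility function, Seror extends the function to the whole space, adds the indicator of the budget hyperplane, checks a constraint qualification, and applies the subdifferential sum rule \citep[Theorem~23.8]{rock}. To obtain them from GARP, he passes to an augmented dataset, shows that no cycle visits the added observation, and cites the matrix form of Afriat's theorem \citep{fst}.

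This paper does both directly. First, the Afriat inequalities involve only finitely many points, so there is no need to construct a supergradient. Each multiplier is a single real number subject to finitely many lower and upper bounds, and concavity along a chord shows that no lower bound exceeds an upper bound. Second, under GARP a solution can simply be written down. If $n_r$ counts the rounds revealed preferred to round $r$, then
\[
\text{utility level}=-t^{n_r},\qquad \text{size of the multiplier}=K\,t^{n_r},
\]
for two constants $K$ and $t$ read off the data, and the peak has utility zero.

The gain is not the same for the three forms. The basic and behavioral forms each lose the outside theorem on which they rested. The peak-oriented equivalence, taken alone, was already elementary, because its definition supplies the multipliers. There I keep Afriat's construction and only merge the separate verifications into one.

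Three strands of earlier work bear on the argument. The first concerns ideal points. The model, the statements, and the view of the peak as an extra observation with zero normal are due to \citet{seror}. \citet{hehu-a} state the behavioral form with the peak allowed to equal an observed choice. They rely on Seror's characterization, derive a polynomial-time test from it, and recover a utility by solving a linear program.

The second consists of proofs of the theorem of \citet{afriat}. These use an algorithm \citep{varian}, negative cycles \citep{teo}, induction or linear programming duality \citep{fst}, the minimax theorem \citep{gean}, or separation \citep{beggs,hehu-b}. \citet{pr} stress that concavity comes from the finiteness of the data and the freedom to change the utility representation, and the formula above exploits the same freedom. The closest proof is that of \citet{dlq}, who rank the observations by revealed preference and then define levels and multipliers by two interleaved recursions. Ranking is therefore an old idea. What is added here is that tying each multiplier to its own level removes the recursions. I am not aware of an earlier statement of the resulting formula.

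The third is elementary convexity. The slope comparison is the device familiar from the one-dimensional extension step of the Hahn--Banach theorem, used here on a finite set. The lower envelope of affine functions is Afriat's, and is known in optimization as convex interpolation \citep[Theorem~1]{thg}. None of these results is invoked in the proofs.

Section~\ref{sec:theory} sets out the model and the statements, and Section~\ref{sec:conclusion} offers closing comments. All proofs are in Appendix~A.

\section{Setting and Theory}\label{sec:theory}

\subsection{Notation and Choice Sets}

Let $X\subseteq\mathbb{R}^S$ be a convex set of possible answers and let $\cR=\{1,\dots,R\}$ index the rounds. In round $r$ the respondent picks $\bq^r\in X$ from
\[
\cB^r=\{\bx\in X:\ \ba^r\cdot(\bx-\bq^r)=0\},
\]
where $\ba^r\in\mathbb{R}^S$ is a vector of signed prices. The dataset is $D=\{\bq^r,\cB^r\}_{r\in\cR}$.

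In \citet{seror}, $X$ is a box, the signs of $\ba^r$ record the corner at which the budget is anchored, no coordinate of $\ba^r$ vanishes, and every $\cB^r$ meets the interior of $X$. The three theorems below need none of these restrictions.

A function $u:X\to\mathbb{R}$ \emph{rationalizes} $D$ if each $\bq^r$ maximizes $u$ on $\cB^r$. As usual, $\bg\in\partial u(\bq)$ means that $u(\bx)\le u(\bq)+\bg\cdot(\bx-\bq)$ for all $\bx\in X$.

Given a candidate peak $\by\in X$, add a round $0$ in which everything is free:
\[
\bq^0:=\by,\qquad \ba^0:=\mathbf{0},\qquad \lambda^0:=0,\qquad \cB^0=X,\qquad N:=\{0\}\cup\cR.
\]
Real numbers $(U^i)_{i\in N}$, the \emph{levels}, and $(\lambda^r)_{r\in\cR}$, the \emph{multipliers}, define the functions
\[
\ell_i(\bx):=U^i+\lambda^i\ba^i\cdot(\bx-\bq^i),\qquad \hat u(\bx):=\min_{i\in N}\ell_i(\bx).
\]
The \emph{Afriat system} is
\begin{equation}\label{eq:A}
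U^j\le \ell_i(\bq^j)\qquad\text{for all } i,j\in N.
\end{equation}
I call the inequalities with a given $i$ its \emph{row} $i$. Seror's three families of inequalities are the cases $i,j\in\cR$, then $i=0$, then $j=0$. Since $\ell_0\equiv U^0$, the function $\hat u$ is his capped utility.

\subsection{Main Result}

\begin{definition}[Concave rationalization with an ideal point]
A \emph{concave rationalization of $D$ with ideal point $\by$} is a continuous concave $u:X\to\mathbb{R}$ that rationalizes $D$ and attains its maximum over $X$ at $\by$.
\end{definition}

\begin{theorem}\label{thm:basic}
Fix $\by\in X$ and levels $(U^j)_{j\in N}$. Then (i), (ii) and (iii) are equivalent.
\begin{enumerate}
\item[(i)] $D$ has a concave rationalization $u$ with ideal point $\by$ and $u(\bq^j)=U^j$ for all $j\in N$.
\item[(ii)] Some multipliers satisfy \eqref{eq:A}.
\item[(iii)] For some multipliers, $\hat u$ is a concave rationalization of $D$ with ideal point $\by$ and $\hat u(\bq^j)=U^j$ for all $j\in N$.
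\end{enumerate}
\end{theorem}

Placing ``there exist $\by$ and $(U^j)$'' in front of each statement gives Theorem~1 of \citet{seror}.

\begin{remark}[Why the levels are fixed]
With free levels, the choice $U^j=\lambda^r=0$ makes all three statements true for every dataset (compare Seror's Remark~1). That is a valid but uninformative proof. The content of Seror's argument is that the peak and the levels are preserved from one statement to the next, so this is the version proved here.
\end{remark}

\begin{remark}[No constraint qualification]
Let $X=[0,1]^2$, $\ba^1=(1,1)$, $\bq^1=(0,0)$ and $u(\bx)=\sqrt{x_1}+\sqrt{x_2}$. The budget is a single point and $\partial u(\bq^1)$ is empty, so the first-order condition used in the original proof is unavailable. Theorem~\ref{thm:basic} still applies. Its proof of (i)$\Rightarrow$(ii) does not use the continuity of $u$ either.
\end{remark}

\subsection{The Stronger Form: Peak-Oriented Rationalization}

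Call the multipliers \emph{oriented toward $\by$} if, for every $r\in\cR$,
\begin{equation}\label{eq:O}
\lambda^r a^r_s(y_s-q^r_s)\ge0\ \text{ for all } s,
\qquad
\lambda^r\ba^r\cdot(\by-\bq^r)>0\ \text{ if } \bq^r\ne\by.
\end{equation}

\begin{definition}[Peak-oriented rationalization]\label{def:po}
A concave rationalization $u$ with ideal point $\by$ is \emph{peak-oriented at $\by$} if some multipliers satisfy \eqref{eq:O} and $\lambda^r\ba^r\in\partial u(\bq^r)$ for all $r\in\cR$.
\end{definition}

\begin{theorem}[Peak-oriented form]\label{thm:po}
Fix $\by\in X$ and levels $(U^j)_{j\in N}$. Then (i), (ii) and (iii) are equivalent.
\begin{enumerate}
\item[(i)] $D$ has a rationalization $u$ that is peak-oriented at $\by$, with $u(\bq^j)=U^j$ for all $j\in N$.
\item[(ii)] Some multipliers satisfy \eqref{eq:A} and \eqref{eq:O}.
\item[(iii)] For some multipliers satisfying \eqref{eq:O}, $\hat u$ has the properties in Theorem~\ref{thm:basic}(iii) and $\lambda^r\ba^r\in\partial\hat u(\bq^r)$ for all $r\in\cR$.
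\end{enumerate}
\end{theorem}

Quantifying over $\by$ and the levels gives Theorem~2 of \citet{seror}.

The first-order condition also enters Seror's Proposition~1, which links the test to single-peakedness, and it can be avoided there too. On a box, $u$ is \emph{single-peaked at $\by$} if $\by$ is its unique maximizer and $u(\bx)\le u(\bz)$ whenever each $z_s$ lies weakly between $x_s$ and $y_s$.

\begin{proposition}\label{prop:sp}
Let $X$ be a box. If a concave function that is single-peaked at $\by$ rationalizes $D$, then $D$ has a rationalization that is peak-oriented at $\by$.
\end{proposition}

\subsection{Behavioral Content and an Explicit Solution}

Fix $\by\in X$ and let $I:=\{r\in\cR:\bq^r\ne\by\}$.

\paragraph{The cone condition.}
A round $r\in I$ satisfies the \emph{cone condition} if there is a sign $\sigma_r\in\{+1,-1\}$ such that the numbers $\sigma_r a^r_s(y_s-q^r_s)$, $s=1,\dots,S$, are nonnegative and not all zero. This sign is unique. When no price vanishes, the condition says that $\by$ lies in Seror's double cone of round $r$.

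\paragraph{Oriented GARP.}
Suppose every $r\in I$ satisfies the cone condition, and put
\[
w_{rj}:=\sigma_r\,\ba^r\cdot(\bq^j-\bq^r),\qquad r\in I,\ j\in N.
\]
Then $w_{rr}=0$. Also $w_{rj}>0$ for every $j\in N\setminus I$, because $\bq^j=\by$ for such $j$. For $r,j\in I$, draw an arrow $r\to j$ if $w_{rj}\le0$, and call it \emph{strict} if $w_{rj}<0$. \emph{Oriented GARP} holds if no cycle of arrows contains a strict arrow.

\paragraph{The solution.}
Let $n_r$ be the number of rounds in $I$ from which a chain of arrows leads to $r$, counting $r$ itself. Choose $K>0$ and then $t\ge1$ so large that
\begin{equation}\label{eq:Kt}
Kw_{rj}\ge1\ \text{ whenever } w_{rj}>0,
\qquad
t\ge1-Kw_{rj}\ \text{ for all } r\in I,\ j\in N.
\end{equation}
Define
\begin{equation}\label{eq:sol}
U^r=-t^{n_r},\quad \lambda^r=\sigma_rK\,t^{n_r}\quad(r\in I),
\qquad
U^j=\lambda^j=0\quad(j\in N\setminus I).
\end{equation}

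\begin{theorem}[Behavioral form]\label{thm:garp}
$D$ has a rationalization that is peak-oriented at $\by$ if and only if every $r\in I$ satisfies the cone condition and oriented GARP holds. In that case \eqref{eq:sol} solves \eqref{eq:A} and \eqref{eq:O}.
\end{theorem}

Applied to any subset of the rounds, this is the test that \citet{seror} obtains by combining his Lemma~1, Proposition~2, Lemma~2 and Lemma~A.2. Peaks that coincide with an observed choice are included, as in \citet[Theorem~1]{hehu-a}.

\paragraph{An example.}
Take $X=[0,10]^2$ and $\by=(5,5)$, with choices $(4,3)$, $(1,2)$, $(7,7)$ at signed prices $(1,2)$, $(2,1)$, $(-1,-1)$. Every $\sigma_r$ is $+1$, and
\[
(w_{rj})_{r=1,2,3;\ j=0,\dots,3}=
\begin{pmatrix}5&0&-5&11\\ 11&7&0&17\\ 4&7&11&0\end{pmatrix}.
\]
The only arrow between distinct rounds is $1\to2$, so $(n_1,n_2,n_3)=(1,2,1)$. With $K=1/4$ and $t=9/4$, the levels are $(U^0,\dots,U^3)=(0,-9/4,-81/16,-9/4)$ and the multipliers are $\lambda^r=-U^r/4$.

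\begin{remark}[The classical theorem]
The check that \eqref{eq:sol} satisfies the inequalities with $r,j\in I$ uses only \eqref{eq:Kt} and the absence of cycles with a strict arrow. It applies to any square matrix with zero diagonal and no such cycle. It therefore also proves the hard direction of Afriat's theorem, in the matrix form that the original proof cites.
\end{remark}

\subsection{Summary}

The table compares the two routes step by step.

\begin{center}
\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Step & \citet{seror} & This paper\\
\midrule
Utility to inequalities & Extended-valued functions, relative interiors, normal cones, and the cited sum rule & One chord inequality\\
\addlinespace
Inequalities to utility & Afriat's envelope, with separate checks for levels, peak, optimality and supergradients & The same envelope, with one check\\
\addlinespace
GARP to inequalities & An augmented system, an augmented axiom, and the cited matrix theorem & Substitution of formula \eqref{eq:sol}\\
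\bottomrule
\end{tabularx}
\end{center}

\section{Conclusion}\label{sec:conclusion}

All three forms of the ideal-point Afriat theorem follow from the definition of concavity and from counting. The argument covers any convex answer space and any budget hyperplanes. It also simplifies recovery: once a candidate peak passes the test, the transitive closure of the arrows gives the exponents $n_r$, and \eqref{eq:sol} gives a rationalizing utility without the linear program of \citet{hehu-a}. The levels can grow geometrically with the number of rounds, so this utility is best read as a certificate of consistency, with no claim to measure intensity of preference.

\clearpage
\section*{Appendix A: Proofs}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Preliminary: a multiplier for finitely many points}

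\begin{chord}
Let $u:X\to\mathbb{R}$ be concave, let $\bq^r$ maximize $u$ on $\cB^r$, and let $F\subseteq X$ be finite. Then some $\lambda\in\mathbb{R}$ satisfies
\[
u(\bx)-u(\bq^r)\le\lambda\,\ba^r\cdot(\bx-\bq^r)\qquad\text{for all }\bx\in F.
\]
\end{chord}

\begin{proof}
Write $f(\bx)=u(\bx)-u(\bq^r)$ and $h(\bx)=\ba^r\cdot(\bx-\bq^r)$. Where $h=0$, optimality gives $f\le0$, so any $\lambda$ works. At any other point of $F$, the ratio $f/h$ is a lower bound on $\lambda$ if $h>0$ and an upper bound if $h<0$. Suppose $h(\bx)>0>h(\bz)$. The chord from $\bx$ to $\bz$ meets $\cB^r$ at the point $(h(\bx)\bz-h(\bz)\bx)/(h(\bx)-h(\bz))$, where $f\le0$. By concavity,
\[
h(\bx)f(\bz)-h(\bz)f(\bx)\le0,
\qquad\text{that is,}\qquad
\frac{f(\bx)}{h(\bx)}\le\frac{f(\bz)}{h(\bz)}.
\]
So no lower bound exceeds an upper bound. There are finitely many bounds, hence some real $\lambda$ meets them all.
\end{proof}

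\subsection{Proof of Theorems~\ref{thm:basic} and~\ref{thm:po}}

\noindent\textbf{(i)$\Rightarrow$(ii).} Row $0$ of \eqref{eq:A} holds because $\by$ maximizes $u$. For $r\in\cR$, row $r$ is the inequality of the Chord Lemma with $F=\{\bq^j:j\in N\}$. In Theorem~\ref{thm:basic}, take $\lambda^r$ from the lemma. In Theorem~\ref{thm:po}, take the multipliers of Definition~\ref{def:po}, which satisfy that inequality on all of $X$ and also satisfy \eqref{eq:O}.

\medskip
\noindent\textbf{(ii)$\Rightarrow$(iii).} Keep the same multipliers, so that \eqref{eq:O} is retained when it is assumed. As a finite minimum of affine functions, $\hat u$ is continuous and concave. Fix $j\in N$. Since $\ell_j(\bq^j)=U^j$, system \eqref{eq:A} says that $\ell_j$ attains the minimum at $\bq^j$. Thus
\[
\hat u\le\ell_j\ \text{ on } X,\quad\text{with equality at }\bq^j.
\]
In other words, $\hat u(\bq^j)=U^j$ and $\lambda^j\ba^j\in\partial\hat u(\bq^j)$. As $\ell_j$ is constant on $\cB^j$, the point $\bq^j$ maximizes $\hat u$ on $\cB^j$. For $j\in\cR$ this is rationalization, and for $j=0$ it says that $\by$ maximizes $\hat u$ on $X$.

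\medskip
\noindent\textbf{(iii)$\Rightarrow$(i).} Take $u=\hat u$. \qed

\subsection{Proof of Proposition~\ref{prop:sp}}

Let $u$ be the given function and put $U^j=u(\bq^j)$, so that row $0$ of \eqref{eq:A} holds. Fix $r\in\cR$, and let $\bz^s\in X$ be $\bq^r$ with its $s$-th coordinate replaced by $y_s$. Apply the Chord Lemma to $F=\{\bq^0,\dots,\bq^R,\bz^1,\dots,\bz^S\}$. The resulting $\lambda^r$ satisfies row $r$, and by single-peakedness
\[
\lambda^ra^r_s(y_s-q^r_s)\ge u(\bz^s)-u(\bq^r)\ge0,
\qquad
\lambda^r\ba^r\cdot(\by-\bq^r)\ge u(\by)-u(\bq^r),
\]
where the last difference is positive if $\bq^r\ne\by$. So \eqref{eq:O} holds, and Theorem~\ref{thm:po} applies. \qed

\subsection{Proof of Theorem~\ref{thm:garp}}

By Theorem~\ref{thm:po}, the question is whether \eqref{eq:A} and \eqref{eq:O} have a solution. For $r\notin I$, condition \eqref{eq:O} holds automatically. For $r\in I$, it says exactly that $r$ satisfies the cone condition and $\sigma_r\lambda^r>0$. Row $r$ of \eqref{eq:A} then reads
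\begin{equation}\label{eq:row}
U^j\le U^r+|\lambda^r|\,w_{rj}\qquad(j\in N).
\end{equation}

\noindent\textbf{Necessity.} By \eqref{eq:row}, the level weakly falls along every arrow and strictly falls along a strict one. So no cycle contains a strict arrow.

\medskip
\noindent\textbf{Sufficiency.} The numbers \eqref{eq:sol} satisfy \eqref{eq:O}. The rows $i\notin I$ of \eqref{eq:A} read $U^j\le0$, which is true. For $r\in I$, inequality \eqref{eq:row} becomes
\[
U^j\le t^{n_r}(Kw_{rj}-1).
\]
\begin{itemize}
\item If $w_{rj}>0$, the right side is nonnegative by \eqref{eq:Kt}, while $U^j\le0$. This case covers every $j\notin I$.
\item If $w_{rj}=0$, every chain leading to $r$ extends to $j$. Hence $n_j\ge n_r$ and $U^j\le-t^{n_r}$.
\item If $w_{rj}<0$, chains extend in the same way, and by oriented GARP the round $j$ is counted in $n_j$ but not in $n_r$. Hence $U^j\le-t^{n_r+1}\le t^{n_r}(Kw_{rj}-1)$, by \eqref{eq:Kt}. \qed
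\end{itemize}

\end{document}
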